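\documentstyle[aps,preprint]{revtex}
\begin{document}
\title{Conducting Channels of Thick Aluminum and Other Metal Nanowires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the number of conducting channels of a periodic metal nanowire grows with its cross section. For independent electrons in a multi-band crystal, and for any surface, we prove a lower bound set by the variation along the axis of the sectional area of the bulk Fermi sea. The bound becomes the exact asymptotic law when the atomic rows receive arbitrarily weak random level shifts which preserve the axial period. The Sharvin, or jellium, value is only an upper bound. For aluminum with a spherical Fermi surface the law gives 0.34 of the jellium value for [110] and pentagonal wires, 0.26 for [100] wires, and 0.22 for [111] wires.
\end{abstract}

\section{Introduction}

The ballistic conductance of a long and regular metal wire is $2e^2/h$ times its number of channels $N$, which is read off the bands crossing the Fermi level \cite{Agrait}. Di Tolla, Dal Corso, Torres and Tosatti \cite{DiTolla} computed $N$ for seven aluminum wires of increasing radius, the thickest being centered hexagonal. They compared it with jellium models, and proposed 8 or 10 channels as the signature of a pentagonal wire. Pentagonal wires of other elements followed \cite{Sen}. For a large cross section $A$, jellium gives Sharvin's value $k_F^2A/4\pi$ \cite{Sharvin}, which for a real metal is replaced by a projected area of the Fermi surface \cite{Schep}.

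Atomistic calculations have since reached much thicker wires, mostly of copper \cite{Hegde14,Jones,Hegde16}. Hegde and coworkers \cite{Hegde14} found conductances per area well below the bulk value, decreasing from [110] to [100] to [111], although the bulk is nearly isotropic. The anisotropy was still present at 100 nm$^2$, and was attributed to the confining potential \cite{Hegde16}. These results are numerical, and we know of no formula for the large-radius limit. In a different limit, that of vanishing wavelength in a fixed periodic waveguide, Faure \cite{Faure} used results of Asch and Knauf \cite{Asch} to show that chaotic motion lowers the number of modes (see also Ref.~\cite{Barra}). In a metal wire, however, the wavelength remains comparable with the period.

Here we obtain the large-radius law. Let $\sigma(k,E)$ be the number of bulk states per atomic row with axial wave number $k$ and energy below $E$. We show that a generic wire of $n$ rows has
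\begin{equation}
\frac{N(E)}{n}\;\longrightarrow\;\nu(E)=\frac12\oint dk\,\left|\frac{\partial\sigma}{\partial k}\right| ,
\label{law}
\end{equation}
where ``generic'' is made precise in Theorem 2. The mechanism is simple. States with equal $k$ and opposite velocities mix, and avoided crossings remove them from the Fermi level in pairs. Only the net flow of levels through $E$ survives.

Section \ref{sec:method} sets up the model and the estimates we need. In Section \ref{sec:results} we prove bounds valid for every wire, then Eq.~(\ref{law}), and apply it to aluminum. Section \ref{sec:discuss} returns to the pentagonal wires and to what remains open.

\section{Method}
\label{sec:method}

\subsection{Crystal and wires}

We treat independent, spin-degenerate electrons in an orthonormal tight-binding basis with hopping of finite range. The axial period is the unit of length. The bulk crystal is an array of atomic rows $x\in{\bf Z}^2$, each with $m$ orbitals per period, and Bloch phases refer to the true axial positions of the atoms. At fixed $k$ the bulk Hamiltonian $H_0(k)$ has an analytic $m\times m$ Fourier transform $h(p,k)$, with $p\in[0,2\pi)^2$. Its bands are $\epsilon_b$, its eigenvectors $u_b$, and the axial velocity is $v=\partial\epsilon_b/\partial k$. We also fix a normalized orbital $y$ on one atom of the cell, and put $f=|y^\dagger u_b|^2$.

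We assume that:
\begin{itemize}
\item[(i)] bands touch only at finitely many points and lines of the three-dimensional zone;
\item[(ii)] each band has a point where its constant-energy line in the $p$ plane has nonzero curvature;
\item[(iii)] each band has a point where $f\neq0$.
\end{itemize}
With one atom per cell, as in fcc, (iii) holds for almost every $y$. The complement of the touching set is connected, so by analyticity $\nabla_p\epsilon_b$, the curvature and $f$ vanish only on sets of measure zero.

Let $\Gamma$ be the Fermi curve at given $(k,E)$, that is, the set of $p$ where some $\epsilon_b=E$. We call $(k,E)$ {\em regular} if $\Gamma$ contains no touching point and no zero of $\nabla_p\epsilon_b$. By (i) and Sard's theorem, regular pairs form an open set of full measure. For almost all of them $\Gamma$ has no straight piece, and $f>0$ almost everywhere on $\Gamma$. Define
\[
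\sigma=\sum_b\int\frac{d^2p}{(2\pi)^2}\,\Theta(E-\epsilon_b),\qquad
\langle F\rangle=\sum_b\int\frac{d^2p}{(2\pi)^2}\,\delta(\epsilon_b-E)\,F .
\]
For almost every $k$ we have $\int dE\,\langle1\rangle=m$. At regular pairs $\partial_k\sigma=-\langle v\rangle$. The quantity in Eq.~(\ref{law}) and the Sharvin number per row are therefore
\[
\nu=\frac12\int_0^{2\pi}dk\,|\langle v\rangle|,\qquad
\nu_S=\frac12\int_0^{2\pi}dk\,\langle|v|\rangle .
\]

A {\em wire} has $n$ crystalline rows, divided among a fixed number of grains. Each grain is a piece of the bulk crystal, possibly rotated about the axis, so twinned wires are included. For every $\ell\ge1$, at most $C\ell\sqrt n$ rows lie within distance $\ell$ of a grain border. Here and below $C$ denotes constants independent of $n$.

Surfaces and grain boundaries are arbitrary, provided they keep the axial period. Precisely, we may add $C\sqrt n$ orbitals and change all matrix elements involving a set of $C\sqrt n$ orbitals. The resulting Hamiltonian $H(k)$ is analytic in $k$, and both $H$ and the velocity $O=\partial H/\partial k$ have norm at most $C$.

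Let $E_j(k)$ be the bands of the wire. As in Ref.~\cite{DiTolla}, $N(E)$ is half the number of solutions of $E_j(k)=E$ in one zone, the finitely many band-edge energies being excluded. In the eigenbasis $\partial_kE_j=O_{jj}$, so a change of variables gives \cite{Faure}
\begin{equation}
\int dE\,\phi(E)N(E)=\frac12\int_0^{2\pi}dk\sum_j\phi(E_j)\,|O_{jj}| .
\label{count}
\end{equation}

To make the rows inequivalent we use
\[
H_\lambda=H+\lambda\sum_xg_x\Pi_x,\qquad \Pi_x=|x\rangle\langle x| ,
\]
where $|x\rangle$ is the orbital $y$ of row $x$ and the $g_x$ are independent standard Gaussians. Each shift is constant along its row, so the wire remains periodic and $O$ is unchanged. A bar will denote the average over the $g_x$.

\subsection{Reduction to the bulk}

The trace of a fixed polynomial in $H$ and $O$ equals $n$ times its bulk value per row, up to $O(\sqrt n)$. By uniform approximation, for almost every $k$ and any Lipschitz function $F$ of compact support,
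\begin{equation}
\frac1n{\rm Tr}\,F(H)\to\int dE\,F\langle1\rangle,\qquad
\frac1n{\rm Tr}\,F(H)O\to\int dE\,F\langle v\rangle .
\label{weak}
\end{equation}
The same limits hold on average for $H_\lambda$ if $\lambda\to0$. Indeed $F$ is also Lipschitz in the Hilbert--Schmidt norm, and the mean squared norm of $H_\lambda-H$ is $\lambda^2n$.

We shall control the velocities through a broadened Drude weight,
\begin{equation}
D=\sum_{jl}\frac{4\eta^2|O_{jl}|^2}{(E_j-E_l)^2+4\eta^2}
=2\eta\int_0^\infty dt\,e^{-2\eta t}\,{\rm Tr}\,(e^{itH_\lambda}Oe^{-itH_\lambda}O),
\label{drude}
\end{equation}
where $0<\eta<1$ and the levels are those of $H_\lambda$. It obeys $\sum_jO_{jj}^2\le D\le{\rm Tr}\,O^2$, and it is additive over disconnected parts. In trace norm $\|e^{itH}-e^{itH'}\|_1\le t\|H-H'\|_1$. Hence a bounded change of rank $r$ in $H$ and $O$ alters $D$ by at most $Cr/\eta$, whatever the $g_x$.

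Let $D_\ell$ be the average of $D$ for a square of side $\ell$, a power of two. Cutting a square in four gives $|D_{2\ell}-4D_\ell|\le C\ell/\eta$. Thus there is a limit per row, $D_\infty$, with $|D_\ell-\ell^2D_\infty|\le C\ell/\eta$. The same estimate holds if the square is closed into a torus. Tiling a wire with such squares leaves out $O(\ell\sqrt n)$ rows, so
\[
\bar D=nD_\infty+O\!\left(\sqrt n/\eta+n/(\ell\eta)+\ell\sqrt n\right).
\]
Choosing $1/\eta\ll\ell\ll\sqrt n$, we obtain
\begin{equation}
\bar D/n-D_\infty\to0\qquad\mbox{whenever }\eta\sqrt n\to\infty .
\label{glue}
\end{equation}

\subsection{The Drude weight at weak disorder}

{\bf Proposition.} {\em Let $\eta=\alpha\lambda^2$ with $\alpha>0$ fixed. For almost every $k$, $D_\infty\to\int dE\,d_\alpha$ as $\lambda\to0$, where}
\begin{equation}
d_\alpha=\langle(1-w)v^2\rangle+\frac{\langle wv\rangle^2}{\langle w\rangle},\qquad
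w=\frac{\pi\langle f\rangle f}{\alpha+\pi\langle f\rangle f},
\label{dalpha}
\end{equation}
{\em and $d_\alpha=0$ if $\Gamma$ is empty.}

Step 1 of the proof is a standard type of Fourier restriction estimate \cite{Stein}. Steps 2 and 3 adapt to many bands, and to the observable $O$, the strategy devised by Black, Drogin and Hern\'andez for the Anderson model \cite{BDH}.

We work on a torus whose side $L$ is a power of two of order $\lambda^{-10}$, and write ${\rm tr}=L^{-2}{\rm Tr}$. Put
\[
z=E+i\eta,\quad G=(H_\lambda-z)^{-1},\quad K=\eta\,GOG^\dagger,\quad \Pi=\sum_x\Pi_x ,
\]
and $G_{xx'}=\langle x|G|x'\rangle$. By translation invariance, $s=\bar G_{00}={\rm tr}\,\Pi\bar G$ and $\kappa=\bar K_{00}={\rm tr}\,\Pi\bar K$. A contour integration and Eq.~(\ref{drude}) give
\begin{equation}
D_\infty=\frac1\pi\int dE\;{\rm tr}\,O\bar K+o(1).
\label{DK}
\end{equation}
In Steps 1--4 we fix a regular pair for which $\Gamma$ is not empty, has no straight piece, and has $\langle f\rangle>0$. The notation $X\prec Y$ means $|X|\le CY|\log\lambda|^C$, with $C$ depending on $k$, $E$ and $\alpha$.

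{\em Step 1: waves near $\Gamma$ are spread out.} Let $\xi(p)=\min_b|\epsilon_b-E|$, and let $dp$ be the normalized counting measure on the momentum grid. For $\delta\ge\eta$ the set $\xi\le\delta$ has measure $O(\delta)$. We claim that there is $0<\gamma\le1/3$ such that any function $u(x)$ whose Fourier transform is supported on this set satisfies
\begin{equation}
\sum_x|u|^4\le C\delta^{1+\gamma}\Big(\sum_x|u|^2\Big)^2 .
\label{L4}
\end{equation}

Only small $\delta$ matters. The set is then covered by a fixed number of strips $|p_2-\varphi(p_1)|\le C\delta$, possibly with $p_1$ and $p_2$ exchanged, where $\varphi$ is analytic and nonlinear on a closed interval. Cutting at inflection points makes $\varphi'$ monotonic, so that $|\varphi'(t)-\varphi'(t')|\ge|t-t'|^\mu/C$ for some integer $\mu\ge1$. By the triangle inequality it is enough to treat one strip. With $\sum|u|^2=1$,
\[
\sum_x|u|^4=\int dq\,|I(q)|^2,\qquad I(q)=\int dp\;\hat u(p+q)\,\hat u(p)^* .
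\]

The $q$ with $|q_1|\le\delta^{2/3}$ and $I(q)\ne0$ have measure $O(\delta^{4/3})$, and $|I|\le1$. For the other $q$, both $p$ and $p+q$ lie in the strip only if $[\varphi(p_1+q_1)-\varphi(p_1)]/q_1$ is within $C\delta^{1/3}$ of $q_2/q_1$. This quotient is an average of $\varphi'$ and obeys the same lower bound on its increments. It confines $p_1$ to an interval of length $O(\delta^{1/(3\mu)})$. The Schwarz inequality then gives
\[
|I(q)|^2\le C\delta^{1+1/(3\mu)}\int dp\,|\hat u(p+q)|^2|\hat u(p)|^2 .
\]
Integration over $q$ proves Eq.~(\ref{L4}), with $\gamma=1/(3\mu)$ for the largest $\mu$.

{\em Step 2: local quantities are self-averaging.} Put $\eta_1=\lambda^2\log^4\lambda$, $z_1=E+i\eta_1$ and $W=|H_0-z_1|^{-1/2}$, so that $\|W\|^2\le1/\eta_1$. Summing over dyadic shells in $\xi$, and using Eq.~(\ref{L4}) in each, we find for any vector $\psi$
\begin{equation}
\|W|0\rangle\|^2\le C|\log\lambda|,\qquad
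\sum_x|\langle x|W\psi\rangle|^4\le C\eta_1^{\gamma-1}\|\psi\|^4 .
\label{W}
\end{equation}

For fixed Hermitian matrices $A_x$ of size $d$, the probability that $\|\sum g_xA_x\|\ge t$ is at most $2d\exp(-t^2/2\|\sum A_x^2\|)$ \cite{Tropp}. For $A_x=\lambda W\Pi_xW$ we have
\[
\Big\|\sum_xA_x^2\Big\|\le\lambda^2\|W|0\rangle\|^2/\eta_1\le C|\log\lambda|^{-3}.
\]
Hence $\|\sum g_xA_x\|\le1/2$, except with a probability smaller than any power of $\lambda$. The exceptional event is negligible in all averages below, since $\|G\|$ and $\|K\|$ never exceed $C/\eta$.

Outside that event, because $W(H_0-z_1)W$ is unitary, $G_1=(H_\lambda-z_1)^{-1}$ has the form $WZ_1W$ with $\|Z_1\|\le2$. The identity
\[
G=G_1+(z-z_1)G_1^2+(z-z_1)^2G_1GG_1
\]
shows that $G=WZW$ with $\|Z\|\le6+4\eta_1/\eta\prec1$. It follows that $K=WZ'W$ with $\|Z'\|\prec1$. Equation (\ref{W}) now gives $G_{00},K_{00}\prec1$, hence $s,\kappa\prec1$. It also shows that $\sum_x|G_{x0}|^4$, $\sum_x|G_{0x}|^4$ and $\sum_x|K_{x0}|^4$ are all $\prec\lambda^{2\gamma-2}$. From $\eta G^\dagger G={\rm Im}\,G$ and $\|\eta G\|\le1$ we get
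\begin{equation}
\|G|0\rangle\|,\ \|G^\dagger|0\rangle\|,\ \|K|0\rangle\|\prec\lambda^{-1}.
\label{L2}
\end{equation}

The derivatives with respect to $g_x$ are
\begin{equation}
\partial_xG=-\lambda G\Pi_xG,\qquad
\partial_xK=-\lambda(G\Pi_xK+K\Pi_xG^\dagger).
\label{der}
\end{equation}
The Gaussian Poincar\'e inequality, ${\rm Var}\,X\le\sum_x\overline{|\partial_xX|^2}$, and the three fourth-power sums therefore yield
\begin{equation}
{\rm Var}\,G_{00},\ {\rm Var}\,K_{00}\prec\lambda^{2\gamma}.
\label{var}
\end{equation}

{\em Step 3: closed equations.} Define
\[
M=(H_0-\lambda^2s\Pi-z)^{-1},\qquad J=\lambda^2(\alpha O+\kappa\Pi).
\]
Since $a={\rm Im}\,s\ge0$, we have $\|M\|\le1/\eta$. The identity $M=(1+\lambda^2sM\Pi)(H_0-z)^{-1}$ then gives $\|M|0\rangle\|\prec\lambda^{-1}$.

Average the equations $(H_\lambda-z)G=1$ and $(H_\lambda-z)K=\eta OG^\dagger$, and integrate by parts in the $g_x$ using Eq.~(\ref{der}). With $\theta=\sum_x(G_{xx}-s)\Pi_x$ and $\theta'=\sum_x(K_{xx}-\kappa)\Pi_x$, the exact result is
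\[
\bar G=M+\lambda^2M\,\overline{\theta G},\qquad
\bar K=MJ\bar G^\dagger+\lambda^2M\,\overline{(\theta K+\theta'G^\dagger)} .
\]

Let $B$ be translation invariant with $\|B\|\prec1$. By Eqs.~(\ref{L2}) and (\ref{var}),
\[
\lambda^2\,{\rm tr}\,BM\overline{\theta G}
=\lambda^2\,\overline{(G_{00}-s)\langle0|GBM|0\rangle}\prec\lambda^\gamma .
\]
The terms with $\theta K$ and $\theta'G^\dagger$ are bounded in the same way. Since $\|MJ\|\prec1$, the displayed estimate also allows us to replace $\bar G^\dagger$ by $M^\dagger$ in ${\rm tr}\,BMJ\bar G^\dagger$. Writing $\approx$ for equality up to an error $\prec\lambda^\gamma$, we have
\begin{equation}
{\rm tr}\,B\bar G\approx{\rm tr}\,BM,\qquad
{\rm tr}\,B\bar K\approx{\rm tr}\,BMJM^\dagger .
\label{closed}
\end{equation}

{\em Step 4: solution.} Away from $\Gamma$ the matrix $M(p)$ is bounded. Near $\Gamma$, let $\epsilon$ be the band crossing $E$, $P$ its projector, and $Q=1-P$. Put $\Delta=\epsilon-z-\lambda^2sf$, so that $|\Delta|\ge\eta$.

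Multiply $M(h-z-\lambda^2s\,yy^\dagger)=1$ on the right by the bounded matrix $Q(h-z)^{-1}$. This gives $\|MQ\|\prec1$. Multiplying it instead by $P$ gives $MP\Delta=P+\lambda^2s\,MQyy^\dagger P$. Hence $\|M-P/\Delta\|\prec1$.

Take $B,B'\in\{1,\Pi,O\}$, whose expectation values $B_u,B'_u$ in the band are $1$, $f$ and $v$ respectively. Then
\begin{equation}
\lambda^2\,{\rm tr}\,BMB'M^\dagger
\approx\lambda^2\int\frac{d^2p}{(2\pi)^2}\,\frac{B_uB'_u}{|\Delta|^2}
\approx\pi\left\langle\frac{B_uB'_u}{\alpha+af}\right\rangle ,
\label{lorentz}
\end{equation}
where the integral is over a neighborhood of $\Gamma$. In the first step the cross terms are $\prec\lambda^2$, and replacing the momentum sum by an integral costs $\prec\lambda^{-4}/L$. In the second step the region $|\epsilon-E|>\lambda$ contributes $O(\lambda)$. In the remaining region we freeze $f$, $B_u$, $B'_u$ and the Jacobian at their values on $\Gamma$, at a cost $\prec\lambda$, and integrate a Lorentzian of width $\lambda^2(\alpha+af)$.

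Now ${\rm Im}\,M=\lambda^2M(\alpha+a\Pi)M^\dagger$. Equations (\ref{closed}) and (\ref{lorentz}), with $B=\Pi$ and $B=1$, thus give
\[
a\approx a_0=\pi\langle f\rangle,\qquad {\rm Im\,tr}\,\bar G\approx\pi\langle1\rangle .
\]
For $\bar K$, with $B=\Pi$ and $B=O$, they give
\[
\kappa\approx\pi\left\langle\frac{f(\alpha v+\kappa f)}{\alpha+a_0f}\right\rangle,\qquad
{\rm tr}\,O\bar K\approx\pi\left\langle\frac{v(\alpha v+\kappa f)}{\alpha+a_0f}\right\rangle .
\]
Since $f(1-w)=\alpha w/a_0$, the first equation reduces to $\kappa\langle w\rangle\approx a_0\langle wv\rangle$. The second then reads ${\rm tr}\,O\bar K\approx\pi d_\alpha$.

{\em Step 5: integration over $E$.} The nonnegative function $\pi^{-1}{\rm Im\,tr}\,\bar G$ has integral $m$, as does $\langle1\rangle$. It converges to $\langle1\rangle$ at almost every $E$ where the latter is positive. By Scheff\'e's lemma it converges in $L^1$. Moreover $|{\rm tr}\,O\bar K|\le\|O\|^2\,{\rm Im\,tr}\,\bar G$, by the Schwarz inequality. We may therefore take the limit inside Eq.~(\ref{DK}), which proves the Proposition.

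\section{Results}
\label{sec:results}

\subsection{Bounds for every wire}

Our first result involves no disorder.

{\bf Theorem 1.} {\em For any wire, any $E$ and any $k_1<\dots<k_r<k_{r+1}=k_1+2\pi$,}
\begin{equation}
N(E)\ge\frac n2\sum_{i=1}^r|\sigma(k_{i+1},E)-\sigma(k_i,E)|-Cr\sqrt n\,\log n .
\label{lower}
\end{equation}
{\em In particular $\liminf N(E)/n\ge\nu(E)$ for almost every $E$. For every continuous $\phi\ge0$,}
\[
\limsup\frac1n\int dE\,\phi N\le\int dE\,\phi\,\nu_S .
\]

{\em Proof.} Let ${\cal N}(k)$ be the number of levels of $H(k)$ below $E$. It changes only when a band crosses $E$, so
\begin{equation}
2N(E)\ge\sum_i|{\cal N}(k_{i+1})-{\cal N}(k_i)| .
\label{flow}
\end{equation}
A perturbation changes ${\cal N}$ by at most its rank. Remove the irregular part of the wire, and cut each grain into maximal dyadic squares. Those of side $\ell$ lie within $3\ell$ of a border, so there are $O(\sqrt n/\ell)$ of them, and their total perimeter over all sizes is $O(\sqrt n\log n)$.

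A further change of rank $O(\ell)$ closes a square into a torus with arbitrary boundary phases. Averaged over these phases, its level count is exactly $\ell^2\sigma$. Thus ${\cal N}=n\sigma+O(\sqrt n\log n)$, which proves Eq.~(\ref{lower}). For almost every $E$ the regular $k$ form an open set of full measure, on which $\sigma$ is smooth. With regular $k_i$, the sum in Eq.~(\ref{lower}) can therefore be made to exceed any number below $2\nu$.

For the upper bound we use a time average, as in Ref.~\cite{Asch}. The operator $X_T=T^{-1}\int_0^Tdt\,e^{itH}Oe^{-itH}$ has diagonal elements $O_{jj}$, so
\[
\sum_j\phi(E_j)|O_{jj}|\le{\rm Tr}\,\phi(H)|X_T| .
\]
At fixed $T$, polynomial approximation shows that the right side per row tends to its bulk value. As $T\to\infty$ the bulk $X_T$ tends to the band velocity $v$, and this value tends to $\int dE\,\phi\langle|v|\rangle$. Integration over $k$ and Eq.~(\ref{count}) complete the proof.

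The upper bound is attained by a square with periodic lateral boundary conditions, for which Eq.~(\ref{count}) is a Riemann sum. The two bounds differ whenever $v$ takes both signs on $\Gamma$ for a set of $k$ of positive measure.

\subsection{The generic channel number}

An arbitrarily weak perturbation brings every thick wire to the lower bound.

{\bf Theorem 2.} {\em Take any sequence of wires with $n\to\infty$, and row shifts of strength $\lambda\to0$ with $\lambda^2\sqrt n\to\infty$. The channel number of $H_\lambda$ satisfies}
\[
\int dE\;\overline{\left|\frac{N(E)}n-\nu(E)\right|}\;\longrightarrow\;0 .
\]

The condition on $\lambda$ says that the radius is large compared with the transverse mean free path. It covers the limit $n\to\infty$ followed by $\lambda\to0$. The conclusion is that Eq.~(\ref{law}) holds at zero temperature outside a set of Fermi energies of vanishing measure, and at every Fermi energy after thermal smearing.

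{\em Proof.} Fix a $k$ for which Eq.~(\ref{weak}) and the Proposition hold. For a real Lipschitz function $c(E)$ of compact support,
\[
\sum_j[O_{jj}-c(E_j)]^2\le D-2\,{\rm Tr}\,c(H_\lambda)O+{\rm Tr}\,c(H_\lambda)^2 .
\]
Take $\eta=\alpha\lambda^2$. By Eqs.~(\ref{weak}) and (\ref{glue}) and the Proposition, the average of the right side, divided by $n$, tends to
\[
\int dE\,\big(d_\alpha-2c\langle v\rangle+c^2\langle1\rangle\big).
\]
The left side does not depend on $\alpha$, so we may now let $\alpha\to0$. Then $w\to1$ almost everywhere on $\Gamma$, and $0\le d_\alpha\le\langle v^2\rangle$. Hence $d_\alpha\to\langle v\rangle^2/\langle1\rangle$, with dominated convergence. This is Mazur's bound \cite{Mazur} for a system which conserves only $k$ and $E$. With $v_*=\langle v\rangle/\langle1\rangle$, we obtain
\begin{equation}
\limsup\frac1n\overline{\sum_j[O_{jj}-c(E_j)]^2}\le\int dE\,\langle1\rangle\,(v_*-c)^2 .
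\label{ergodic}
\end{equation}

Since $c$ can approximate $v_*$ arbitrarily well, nearly every state of the wire moves with the mean velocity of its Fermi curve. Write $|O_{jj}|\le|c(E_j)|+|O_{jj}-c(E_j)|$, apply Eq.~(\ref{weak}) to the first term and the Schwarz inequality to the second, and let $c\to v_*$. This gives
\[
\limsup\frac1n\overline{\sum_j|O_{jj}|}\le\int dE\,|\langle v\rangle| .
\]
The left side is bounded uniformly in $k$. Fatou's lemma and Eq.~(\ref{count}) yield
\begin{equation}
\limsup\int dE\,(\bar N/n-\nu)\le0 .
\label{upper}
\end{equation}

It remains to carry the lower bound over to $H_\lambda$. By the Hoffman--Wielandt inequality, the mean number of levels which the row shifts move by more than $\delta$ is at most $\lambda^2n/\delta^2$. At a regular pair $\sigma$ is continuous in $E$, so ${\cal N}/n\to\sigma$ in the mean for $H_\lambda$ as well. By Eq.~(\ref{flow}), the positive part $(\nu-N/n)_+$ tends to zero in the mean for almost every $E$. It is bounded by the integrable function $\nu$, so its averaged integral also tends to zero. The theorem follows from Eq.~(\ref{upper}) and
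\[
|N/n-\nu|=(N/n-\nu)+2(\nu-N/n)_+ .
\]

\subsection{Aluminum}

The only input to $\nu$ is the shape of the bulk Fermi sea. To obtain numbers we approximate it by the free-electron sphere. Let $d$ be the axial period, $X=k_Fd/2\pi$, and let $\zeta$ be the axial wave number in units of $2\pi/d$. Folding into the first zone makes $\sigma$ proportional to a sum of disc areas,
\[
S(\zeta)=\sum_{l\in{\bf Z}}\left[X^2-(\zeta+l)^2\right]_+ ,
\qquad\mbox{and}\qquad
\frac\nu{\nu_S}=\frac1{X^2}\int_0^{1/2}d\zeta\,|S'(\zeta)| .
\]
Write $X=I+t$, with $I$ an integer and $|t|\le1/2$. For $0<\zeta<|t|$ there are $2I+{\rm sgn}\,t$ discs, and $S'=-2(2I+{\rm sgn}\,t)\zeta$. For $|t|<\zeta<1/2$ there are $2I$ discs, and $S'=2I(1-2\zeta)$. Therefore
\begin{equation}
\frac\nu{\nu_S}=\frac{(2I+{\rm sgn}\,t)\,t^2+2I\,(\frac12-|t|)^2}{X^2}.
\label{sphere}
\end{equation}
The ratio equals one if $k_F\le\pi/d$, when the sphere needs no folding, and is smaller otherwise. For an fcc metal of valence $Z$ and lattice constant $a$, we have $X=(3Z/2\pi)^{1/3}d/a$. Table \ref{tab} lists the results.

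\begin{table}
\caption{Asymptotic channel number from Eq.~(\ref{sphere}). For Al, with $a=4.05$~\AA, jellium gives 24.3 channels per nm$^2$ in every direction. The last column is for a monovalent fcc metal.}
\label{tab}
\begin{tabular}{lccccc}
Axis & $d/a$ & $X$ (Al) & $\nu/\nu_S$ (Al) & $N/A$ (Al, nm$^{-2}$) & $\nu/\nu_S$ ($Z=1$)\\
\hline
{[110]}, pentagonal & $1/\sqrt2$ & 0.797 & 0.343 & 8.3 & 0.673\\
{[100]} & 1 & 1.127 & 0.257 & 6.3 & 0.338\\
{[111]} & $\sqrt3$ & 1.952 & 0.217 & 5.3 & 0.228\\
\end{tabular}
\end{table}

The thick pentagonal wire is taken to consist of five twinned fcc sectors sharing a [110] axis, each homogeneously strained by about 2\% to close the gap \cite{Bagley}. The sectors are rotated copies of one crystal, so both theorems apply. Apart from that strain, which the table neglects, $\nu$ is that of a [110] wire.

\section{Discussion}
\label{sec:discuss}

The curve of channel number against radius, begun in Ref.~\cite{DiTolla}, does not in general approach the jellium one. With a spherical Fermi surface, jellium overestimates $N$ for generic thick aluminum wires by a factor between 2.9 and 4.6. Structure matters at leading order, through the axial direction and period, while the shape and the details of the surface drop out. At known cross section, the channel number thus separates pentagonal wires from [100] and [111] ones, but no longer from [110] ones.

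The last column of Table \ref{tab} has the ordering found numerically for copper \cite{Hegde14}, and it uses no property of the confining potential. This agreement is only suggestive. The copper wires were perfectly ordered, and for those we have proved the bounds of Theorem 1 rather than Eq.~(\ref{law}). Whether a generic surface alone mixes the states enough to give Eq.~(\ref{law}) is the main open question.

Our results are asymptotic, and do not replace first-principles counts for wires of a few rows, such as the values 8 and 10 of Ref.~\cite{DiTolla}. They concern infinite periodic wires, not short contacts, and they omit electron correlations. The tabulated numbers also inherit the error of the spherical Fermi surface, which can be removed by inserting a calculated bulk Fermi sea into Eq.~(\ref{law}).

\begin{references}

\bibitem{Agrait} N. Agra\"{\i}t, A. Levy Yeyati, and J. M. van Ruitenbeek, Phys. Rep. {\bf 377} (2003) 81.

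\bibitem{DiTolla} F. Di Tolla, A. Dal Corso, J. A. Torres, and E. Tosatti, Surf. Sci. {\bf 454--456} (2000) 947.

\bibitem{Sen} P. Sen, O. G\"ulseren, T. Yildirim, I. P. Batra, and S. Ciraci, Phys. Rev. B {\bf 65} (2002) 235433.

\bibitem{Sharvin} Yu. V. Sharvin, Sov. Phys. JETP {\bf 21} (1965) 655.

\bibitem{Schep} K. M. Schep, P. J. Kelly, and G. E. W. Bauer, Phys. Rev. B {\bf 57} (1998) 8907.

\bibitem{Hegde14} G. Hegde {\em et al.}, J. Appl. Phys. {\bf 115} (2014) 123704; arXiv:1311.6085.

\bibitem{Jones} S. L. T. Jones {\em et al.}, arXiv:1609.06160.

\bibitem{Hegde16} G. Hegde, R. C. Bowen, and M. S. Rodder, arXiv:1601.06675.

\bibitem{Faure} F. Faure, J. Phys. A {\bf 35} (2002) 1339.

\bibitem{Asch} J. Asch and A. Knauf, Nonlinearity {\bf 11} (1998) 175.

\bibitem{Barra} F. Barra, A. Maurel, V. Pagneux, and J. Zu\~niga, arXiv:1102.0345.

\bibitem{Stein} E. M. Stein, {\em Harmonic Analysis} (Princeton University Press, 1993), Chaps. VIII and IX.

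\bibitem{BDH} A. Black, R. Drogin, and F. Hern\'andez, arXiv:2506.06468.

\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. {\bf 12} (2012) 389, Theorem 4.1.

\bibitem{Mazur} P. Mazur, Physica {\bf 43} (1969) 533.

\bibitem{Bagley} B. G. Bagley, Nature {\bf 208} (1965) 674.

\end{references}
\end{document}
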